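\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ra}{\rightarrow}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\mf}{\mathcal{F}}
\newcommand{\mi}{\mathcal{I}}
\newcommand{\mj}{\mathcal{J}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\mq}{\mathcal{Q}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\z}{\Theta}
\newcommand{\dz}{D_{\Theta_L}}
\newcommand{\ts}{\mathbf{S}}
\newcommand{\kw}{\mathfrak{W}}
\newcommand{\km}{\mathfrak{M}}
\newcommand{\ml}{M(L,0)}
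\newcommand{\cond}{\textup{\textbf{(C)}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\shom}{\mathcal{H}om}
\newcommand{\sext}{\mathcal{E}xt}
\newcommand{\cdim}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}
\title[Yuan's exact sequence for strange duality]{A short proof of Yuan's exact sequence for strange duality on rational surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yuan related the strange duality maps $SD_{c_r^{r-1},L}$, $SD_{c_r^r,L}$ and $SD_{c_r^r,L\otimes K_X}$ on a rational surface by a diagram with exact rows. We give a short proof of this result. The comparison between $L$ and $L\otimes K_X$ is made by the morphism $\mf\mapsto\mf\oplus\mo_C$, with $C$ an anticanonical curve, and the required properties of the moduli spaces are read off from tangent spaces. On $\p^2$ and on Hirzebruch surfaces the proof covers all of Yuan's cases and every ample $L$.
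\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}
\subsection{History \& Set-up.}\qquad

Let $c$ and $u$ be classes of sheaves with $\chi(c\otimes u)=0$. In good cases the determinant of the cohomology of a tensor product is a section of a line bundle $\lambda_c(u)\boxtimes\lambda_u(c)$ on the product of the two moduli spaces. It can be read as a linear map
\[SD_{c,u}:H^0(M(c),\lambda_c(u))^{\vee}\ra H^0(M(u),\lambda_u(c)).\]
Strange duality predicts that this map is bijective. For curves this is a theorem (\cite{Bel}, \cite{MO}). For rational surfaces the question is due to Le Potier; see \cite{Da} and \cite{Abe} for early results.

We take $c=c^r_n$, of rank $r$ with $c_1=0$ and $c_2=n$, and $u=u_L$, of rank $0$ with determinant $L$ and $\chi=0$. The main result of \cite{Y3} (Propositions 4.1 and 4.2 there, leading to Theorem 1.1) places $SD_{r,L}:=SD_{c^r_r,L}$ between $SD_{c_r^{r-1},L}$ and $SD_{r,L\otimes K_X}$. Its proof builds on the rank two case \cite{Y2}. It passes from $L$ to $L\otimes K_X$ through two Quot schemes over a Hilbert scheme of points, and this requires a list of conditions which are checked by the dimension estimates of \cite{Y1}. For $X=\p^2$, Yuan later deduced from the Derksen--Weyman theorem that $SD_{r,L}$ is always bijective \cite{Y4}. That paper does not treat Hirzebruch surfaces, and it relies on the diagram of \cite{Y3} for the class $c_r^{r-1}$.

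\subsection{Results.}\qquad

Let $\dz\subset\ml$ be the theta locus (see \S\ref{NaP} for notation). We need one condition on it, which we regard as satisfied if $\dz$ is empty.

\medskip
\noindent\cond\ \emph{$\dz$ is a reduced Cartier divisor, and the sheaves with integral support and $h^0=1$ are dense in it.}

\begin{thm}[Theorem \ref{main}]\label{intro1}
Let $X$ be a rational surface with $-K_X$ effective, let $L\not\cong\mo_X$ be effective, and let $r\geq2$. There is a commutative diagram
\begin{equation}\label{diag}
\xymatrix@C=0.55cm{
&H^0(\lambda_{c_r^{r-1}}(L))^{\vee}\ar[r]\ar[d]^{SD_{c_r^{r-1},L}}&H^0(\lambda_r(L))^{\vee}\ar[r]\ar[d]^{SD_{r,L}}&H^0(\lambda_r(L\otimes K_X))^{\vee}\ar[r]\ar[d]^{SD_{r,L\otimes K_X}}&0\\
0\ar[r]&H^0(\z_L^{r-1}(r))\ar[r]&H^0(\z_L^r(r))\ar[r]&H^0(\z^r_{L\otimes K_X}(r))&}
\end{equation}
whose upper row is exact. If \cond\ holds, the lower row is exact too.
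\end{thm}

\begin{thm}[Corollary \ref{final}]\label{intro2}
Let $X$ be $\p^2$ or a Hirzebruch surface $\Sigma_e$, and let $L\not\cong\mo_X$ be effective. Assume that $L$ is ample or that $H^0(L\otimes K_X)=0$. Then \cond\ holds. Consequently, for every $r\geq2$, if $SD_{c_r^{r-1},L}$ and $SD_{r,L\otimes K_X}$ are both injective, both surjective, or both bijective, then $SD_{r,L}$ has the same property.
\end{thm}

Theorem \ref{intro2} contains Theorem 1.1 of \cite{Y3}. Indeed, the bundles listed there are ample, apart from those of the form $aG+bF$ with $\min\{a,b\}\leq1$, and for these $H^0(L\otimes K_X)=0$. On $\Sigma_1$ the hypothesis $b\geq a+[a/2]$ of \cite{Y3} is weakened to $b>a$.

The main simplification is the last map of the lower row. We define it as pull-back along
\[\iota:M(L\otimes K_X,0)\ra\ml,\qquad \mf\mapsto\mf\oplus\mo_C,\]
for a fixed $C\in|-K_X|$. Both squares then commute because determinants are multiplicative. For exactness, we join a general point of $\dz$ to the image of $\iota$ by a projective space on which $\z_L^r(r)$ is trivial. No information on the geometry of $M(L\otimes K_X,0)$ is needed. The second simplification is that the dimension estimates are replaced by one inequality for tangent spaces, (\ref{tangent}) below.

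Several ingredients are borrowed. The shape of the diagram, the divisor $\ts_r$ and the morphism $\delta$ come from \cite{Y3}. The rank one sheaf $\mi$ of \S\ref{secD} and its two quotients appear in \cite[\S3.2]{Y2}, and Lemma \ref{coker} is a variant of \cite[Lemma 5.7]{Y3}. The two lemmas of \S\ref{secT} are standard arguments, from \cite{DLP} and from Brill--Noether theory \cite[Ch.~IV]{ACGH} respectively. Studying 1-dimensional sheaves by restricting their deformations to a curve goes back to Le Potier \cite{LP}. Finer estimates than our Proposition \ref{nonint} are obtained by other methods in \cite{Y1} and \cite{Y5}. Our proofs use no result from Yuan's papers.

After the tangent space lemmas in \S\ref{secT}, we treat the upper row in \S\ref{secS}. The lower row and Theorem \ref{intro1} are in \S\ref{secD}. Condition \cond\ is verified in \S\ref{secA}.

\subsection{Notations \& Preliminaries.}\label{NaP}
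\begin{enumerate}
\item $X$ is a smooth complex projective rational surface with a polarization $H$ and a fixed curve $C\in|-K_X|$. In particular $K_X.H<0$. On $\Sigma_e$, $F$ is a fiber and $G$ is a section with $G^2=-e$. Projections along $X$ are denoted by $p$.

\item We put $c^r_n=r[\mo_X]-n[\mo_x]$, and $u_L\in K(X)$ is the class with rank $0$, determinant $L$ and $\chi=0$. The stacks of semistable sheaves of these classes are $\kw(r,0,n)$ and $\km(L,0)$, with moduli spaces $W(r,0,n)$ and $\ml$. A sheaf of class $u_L$ is semistable exactly when all its subsheaves have $\chi\leq0$. Its \emph{support} is the Fitting support, a curve in $|L|$. The space $M(\mo_X,0)$ is one point, the zero sheaf, and $\ml=\emptyset$ if $L$ is not effective.

\item A family $\E$ of sheaves and a class $v\in K(X)$ give a line bundle $\det^{-1}Rp_*(\E\otimes v)$ on the base. For $v=u_L$ on $\kw(r,0,n)$ it is called $\lambda_{c^r_n}(L)$, or $\lambda_r(L)$ if $n=r$. It is multiplicative in $L$. For $v=c^r_n$ on $\km(L,0)$ it is called $\z_L^r(n)$, and $\z_L:=\z_L^1(0)$. By the descent criterion \cite[Theorem 4.2.15]{HL}, $\z_L^r(n)$ descends to $\ml$, and $\lambda_{c^r_n}(L)$ descends near each point of $W(r,0,n)$ whose Jordan--H\"older factors have $c_1=0$. We take global sections on the stacks. These agree with the sections used in \cite{Y3} for every $H$; see Remark \ref{wall}.

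\item If a complex $P$ is locally a square matrix $d$ in degrees $0$ and $1$, then $\det d$ defines a section of $\det^{-1}P$. This section commutes with base change and is multiplicative in short exact sequences of such complexes \cite{KM}. For the universal sheaf $\F$ on $\km(L,0)$, the complex $Rp_*\F$ gives $\theta\in H^0(\z_L)$. Its zero scheme in $\ml$ is $\dz$, the locus where $H^0(\mf)\neq0$.

\item\label{defsd} Likewise $Rp_*(\E\otimes\F)$ on $\kw(r,0,n)\times\km(L,0)$ gives a section $\sigma_{c^r_n,L}$ of
\begin{equation}\label{box}
{\det}^{-1}Rp_*(\E\otimes\F)\cong\lambda_{c^r_n}(L)\boxtimes\z_L^r(n),
\end{equation}
and $SD_{c^r_n,L}$ is contraction with $\sigma_{c^r_n,L}$ (see \cite[\S2]{Da}). As usual, it is part of the set-up that the choice of isomorphism in (\ref{box}) is immaterial. On $\p^2$ and $\Sigma_e$ this holds because $W(r,0,n)$ is integral and projective (\cite{DLP}, \cite{Wal}). Two choices then differ by a unit on $\ml$, which changes neither the kernel nor the rank of $SD_{c^r_n,L}$.
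\end{enumerate}

\section{Two lemmas on tangent spaces.}\label{secT}
Write the stack of semistable sheaves of a given class as $[R/GL_N]$, where $R$ is the usual open subset of a Quot scheme. For $y\in R$, with sheaf $\mf=\mf_y$, put $\rho:=N^2-\chi(\mf,\mf)$. We use the following facts (\cite[Propositions 2.2.7, 2.2.8 and \S4.3]{HL}).
\begin{itemize}
\item The Kodaira--Spencer map $\kappa:T_yR\ra\Ext^1(\mf,\mf)$ is onto. Its kernel is the tangent space to the orbit, of dimension $N^2-\hom(\mf,\mf)$.
\item We have $\dim_yR\geq\rho$. If equality holds, $R$ is a local complete intersection at $y$. If $\Ext^2(\mf,\mf)=0$, then $R$ is smooth of dimension $\rho$ at $y$.
\end{itemize}

A \emph{subvariety} $Y\subset R$ is an integral locally closed subscheme, and we put $\cdim Y:=\rho-\dim Y$. Let $y\in Y$, and let $\Phi$ be a linear map on $\Ext^1(\mf,\mf)$ which kills $\kappa(T_yY)$. Since $\dim Y\leq\dim T_yY$ and $\dim T_yR=\rho+\ext^2(\mf,\mf)$, we get
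\begin{equation}\label{tangent}
\cdim Y\geq\rk\Phi-\ext^2(\mf,\mf).
\end{equation}

\begin{lemma}\label{sub}
Suppose that each sheaf of a subvariety $Y$ has a quotient satisfying a given open condition. Then for some $y\in Y$ there is an exact sequence $0\ra\mf_1\ra\mf_y\ra\mf_2\ra0$, with $\mf_2$ satisfying the condition, such that the natural map $\Ext^1(\mf_y,\mf_y)\ra\Ext^1(\mf_1,\mf_2)$ kills $\kappa(T_yY)$.
\end{lemma}
\begin{proof}
These quotients are parametrized by countably many varieties inside the relative Quot scheme over $Y$. One of them dominates $Y$. By generic smoothness its tangent space at some point maps onto $T_yY$. So each first order deformation of $\mf_y$ along $Y$ extends to a deformation of the exact sequence, and its class in $\Ext^1(\mf_1,\mf_2)$ is zero.
\end{proof}

Next fix a line bundle $P$ and an integer $i$. Assume that all sheaves of $R$ have $\chi(\mf\otimes P)=0$ and $H^j(\mf\otimes P)=0$ for $j\neq i,i+1$. Locally on $R$ this cohomology is computed by a square matrix $d$. Let $Z\subset R$ be the subscheme $\det d=0$. Cup product gives a map
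\[\mu:\Ext^1(\mf,\mf)\ra\Hom\big(H^i(\mf\otimes P),H^{i+1}(\mf\otimes P)\big).\]

\begin{lemma}\label{det}
Let $Y$ be a nonempty open subset of an irreducible component of $Z$, on which $k:=h^i(\mf\otimes P)$ is constant. Suppose that at some $y\in Y$ we have $\Ext^2(\mf,\mf)=0$ and $\rk\mu\geq k$. Then $k=1$, and $Z$ is smooth of dimension $\rho-1$ at $y$.
\end{lemma}
\begin{proof}
For $v\in T_yR$, the map $\mu(\kappa(v)):\ker d(y)\ra\operatorname{coker}d(y)$ is induced by the derivative of $d$ along $v$. It vanishes for $v\in T_yY$, because $d$ has constant rank on $Y$. As $Z$ is cut out by one equation, (\ref{tangent}) gives
\[1\leq k\leq\rk\mu\leq\cdim Y\leq1.\]
Since $k=1$, the nonzero form $\mu\circ\kappa$ is the differential of $\det d$ up to a nonzero factor.
\end{proof}

\section{The divisor $\ts_r$ and the upper row.}\label{secS}
In this section $r\geq2$ and $R$ belongs to the class $c^r_r$. Since $K_X.H<0$, Serre duality shows that $\Ext^2$ vanishes between any two slope-semistable sheaves of degree $0$. We use this freely. In particular $R$ is smooth, and such sheaves have $H^2=0$. A semistable sheaf of degree $0$ with $\chi\leq0$ cannot contain $\mo_X$, so it also has $H^0=0$.

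Thus the sheaves of $R$ have no cohomology, and $Rp_*(\E\otimes\mo_C)\cong Rp_*(\E\otimes K_X)[1]$. Let $s\in H^0(\lambda_r(K_X^{-1}))$ be the determinant of this complex, and let $\ts_r\subset R$ be its zero scheme. By Serre duality, $\ts_r$ consists of the sheaves with $\Hom(\me,\mo_X)\neq0$.

A semistable sheaf $\me'$ of class $c_r^{r-1}$ has $\chi=-1$ and hence $h^1=1$. So there is a unique non-split extension
\begin{equation}\label{ext}
0\ra\me'\ra\delta(\me')\ra\mo_X\ra0.
\end{equation}
The sheaf $\delta(\me')$ is slope-semistable and has no sections. Its subsheaves of degree $0$ therefore have $H^0=H^2=0$ and $\chi\leq0$, so it is semistable. In families, (\ref{ext}) is the universal extension of $p^*R^1p_*\E'$ by $\E'$. We obtain a morphism
\[\delta:\kw(r-1,0,r)\ra\kw(r,0,r),\]
and $\delta^*\lambda_r(L)\cong\lambda_{c_r^{r-1}}(L)$ because $\chi(u_L)=0$.

\begin{lemma}\label{sss}
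Let $Y\subset R$ be a subvariety of strictly semistable sheaves with $\cdim Y\leq1$. Then $r=2$, and $Y$ contains an extension
\begin{equation}\label{two}
0\ra\mi_{x_1}\ra\me\ra\mi_{x_2}\ra0
\end{equation}
of ideal sheaves of distinct points, with $\me$ locally free at $x_2$.
\end{lemma}
\begin{proof}
If $r=2$, the sums $\mi_{x_1}\oplus\mi_{x_2}$ fill a locus of dimension $4+(N^2-2)=\rho-2$. We first remove its closure from $Y$.

Apply Lemma \ref{sub} to quotients with the same reduced Hilbert polynomial. We get $0\ra\me_1\ra\me\ra\me_2\ra0$, with $\me_j$ semistable of rank $r_j>0$, degree $0$ and $\chi=0$. The map $\Ext^1(\me,\me)\ra\Ext^1(\me_1,\me_2)$ is onto, since $\Ext^2(\me,\me_1)=\Ext^2(\me_2,\me_2)=0$. So $\ext^1(\me_1,\me_2)\leq1$ by (\ref{tangent}). With $\xi=c_1(\me_1)$, Riemann--Roch gives
\begin{equation}\label{rr}
\ext^1(\me_1,\me_2)=\hom(\me_1,\me_2)+r_2\big(r_1-\chi(\me_1,\mo_X)\big)-\xi^2.
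\end{equation}
Here $\chi(\me_1,\mo_X)\leq\hom(\me_1,\mo_X)\leq r_1$. The last bound holds for all slope-semistable sheaves of degree $0$, by induction on the rank: a nonzero map to $\mo_X$ has image of finite colength, and its kernel is again such a sheaf.

If $\xi\neq0$, then $\mo_X(\pm\xi)$ have $H^0=H^2=0$. So $2+\xi^2=\chi(\mo_X(\xi))+\chi(\mo_X(-\xi))\leq0$, and (\ref{rr}) is at least $2$. Hence $\xi=0$, and $\hom(\me_1,\me_2)+r_1r_2\leq1$. This gives $r=2$ and a non-split sequence (\ref{two}) with $x_1\neq x_2$.

By the same formula $\ext^1(\mi_{x_2},\mi_{x_1})=1$. This group maps onto $H^0(\sext^1(\mi_{x_2},\mi_{x_1}))=\bc$, because $\shom(\mi_{x_2},\mi_{x_1})=\mi_{x_1}$ has no $H^2$. So (\ref{two}) does not split near $x_2$, and there it is the Koszul resolution of $\mi_{x_2}$.
\end{proof}

\begin{rem}\label{wall}
By Lemma \ref{sss}, $\lambda_r(L)$ descends outside a subset of codimension $\geq2$ of the smooth scheme $R$. So its sections on the stack are its sections on the largest open subset of $W(r,0,r)$ where it is defined. For $c_r^{r-1}$ there is no issue, since $\chi=-1$ forces all semistable sheaves to be stable.
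\end{rem}

\begin{prop}\label{upper}
$\ts_r$ is a reduced divisor, and for every line bundle $L$ the following sequence is exact:
\[0\ra H^0(\lambda_r(L\otimes K_X))\xrightarrow{\ \cdot s\ }H^0(\lambda_r(L))\xrightarrow{\ \delta^*\ }H^0(\lambda_{c_r^{r-1}}(L)).\]
\end{prop}
\begin{proof}
Let $Y$ be any nonempty open subset of a component of $\ts_r$ on which $k=\hom(\me,\mo_X)$ is constant. We claim that $Y$ contains a sheaf $\me$ with these two properties:
\begin{itemize}
\item[(a)] there is a map $\phi:\me\ra\mo_X$ whose cokernel has finite length and satisfies $\Ext^1(\me,\operatorname{coker}\phi)=0$;
\item[(b)] every section of $\lambda_r(L)|_{\ts_r}$ killed by $\delta^*$ vanishes at $\me$.
\end{itemize}

Suppose that $Y$ contains a stable sheaf $\me$, and take any $\phi\neq0$. The image of $\phi$ is an ideal sheaf of degree $0$ with $\chi>0$, so $\phi$ is onto. All nonzero subsheaves of degree $0$ of $\me':=\ker\phi$ have $\chi\leq-1=\chi(\me')$. So $\me'$ is semistable and $\me=\delta(\me')$, which gives (b).

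Otherwise take $\me$ from Lemma \ref{sss} and $\phi:\me\ra\mi_{x_2}\subset\mo_X$. Then (a) holds because $\me$ is free at $x_2$. The sum map $\mi_{x_1}\oplus\mi_{x_2}\ra\mo_X$ shows that $\mi_{x_1}\oplus\mi_{x_2}=\delta(\mi_{\{x_1,x_2\}})$. This sheaf defines the same point of $W(2,0,2)$ as $\me$, and $\lambda_2(L)$ descends there. This gives (b) and proves the claim.

Both maps in
\[\Ext^1(\me,\me)\ra\Ext^1(\me,\operatorname{im}\phi)\ra\Ext^1(\me,\mo_X)\cong\bc^k\]
are onto, by $\Ext^2(\me,\ker\phi)=0$ and by (a). Take $P=K_X$ and $i=1$ in Lemma \ref{det}. The composite above sends $v$ to the value at $\phi$ of the Serre transpose of $\mu(v)$, so $\rk\mu\geq k$. Hence $\ts_r$ is a generically smooth divisor in the smooth scheme $R$, and so it is reduced.

In particular $s$ is not a zero divisor. We have $\delta^*s=0$ by (\ref{ext}), as $\kw(r-1,0,r)$ is smooth. Conversely, by (b) a section killed by $\delta^*$ vanishes on a dense subset of $\ts_r$, so it is divisible by $s$.
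\end{proof}

\section{The divisor $\dz$ and the main diagram.}\label{secD}
\begin{lemma}\label{coker}
Let $\mi$ be torsion-free of rank one with $h^0(\mi)=\chi(\mi)=1$. Then the cokernel of any nonzero map $K_X\ra\mi$ or $\mo_X\ra\mi$ is zero or semistable with $\chi=0$.
\end{lemma}
\begin{proof}
Let $\mj_0$ be the image, and let $\mj_0\subsetneq\mj\subset\mi$. Since $K_X\subset\mo_X$, the sheaf $\mj$ properly contains a copy of $K_X$. Hence $H^2(\mj)^{\vee}=\Hom(\mj,K_X)=0$, and $\chi(\mj/\mj_0)\leq h^0(\mj)-1\leq0$.
\end{proof}

Taking $\mi=\mo_X$, we see that $\mo_C$ is semistable. So we have a morphism of stacks, and of moduli spaces,
\[\iota:M(L\otimes K_X,0)\ra\ml,\qquad\mf'\mapsto\mf'\oplus\mo_C.\]
As the second summand is constant, $\iota^*\z_L^r(n)\cong\z^r_{L\otimes K_X}(n)$. Since $H^0(\mo_C)\neq0$, multiplicativity gives $\iota^*\theta=0$. Thus $\iota$ factors through $\dz$.

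\begin{prop}\label{lower}
If \cond\ holds, then for all $r>0$ the map
\[\iota^*:H^0(\dz,\z_L^r(r)|_{\dz})\ra H^0(M(L\otimes K_X,0),\z^r_{L\otimes K_X}(r))\]
is injective.
\end{prop}
\begin{proof}
Let $\iota^*t=0$. By \cond\ it suffices to show that $t$ vanishes at each $\mf$ with integral support and $h^0(\mf)=1$. Since $\Ext^1(\mf,K_X)=H^1(\mf)^{\vee}\neq0$, there is a non-split extension
\[0\ra K_X\xrightarrow{f_0}\mi\ra\mf\ra0.\]
The torsion subsheaf $\mathcal{T}$ of $\mi$ embeds in $\mf$, and the extension class comes from $\Ext^1(\mf/\mathcal{T},K_X)$. If $\mathcal{T}\neq0$, then $\mf/\mathcal{T}$ has finite length and this group is zero. So $\mi$ is torsion-free. Also $h^0(\mi)=\chi(\mi)=1$.

Let $\p$ be the projective space of lines in $\Hom(K_X,\mi)$. By Lemma \ref{coker}, the cokernel of the fiberwise injective map
\[K_X\boxtimes\mo_{\p}(-1)\ra\mi\boxtimes\mo_{\p}\]
is a flat family of semistable sheaves, each with a nonzero section. It defines $g:\p\ra\dz$ with $g(f_0)=[\mf]$. The line bundle $g^*\z_L^r(r)$ has degree
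\[\chi(K_X\otimes c^r_r)=r-r=0,\]
so $g^*t$ is constant.

Let $f_1$ be the composite $K_X\ra\mo_X\ra\mi$ of the equation of $C$ and a nonzero section of $\mi$. Its cokernel is an extension of $\mf':=\mi/\mo_X$ by $\mo_C$, and $\mf'\in M(L\otimes K_X,0)$ by Lemma \ref{coker}. Hence $g(f_1)=\iota(\mf')$. So $g^*t$ vanishes at $f_1$, and therefore at $f_0$.
\end{proof}

\begin{thm}\label{main}
Let $r\geq2$ and let $L\not\cong\mo_X$ be effective. In (\ref{diag}) take $(\delta^*)^{\vee}$ and $(\cdot s)^{\vee}$ as upper maps, and $\cdot\theta$ and $\iota^*$ as lower maps. Then the diagram commutes and its upper row is exact. If \cond\ holds, its lower row is exact.
\end{thm}
\begin{proof}
Apply the multiplicativity of determinants to (\ref{ext}) tensored with $\mf$, and to $\me\otimes(\mf'\oplus\mo_C)$, in families. We get
\begin{equation}\label{mult}
\begin{aligned}
(\delta\times\mathrm{id})^*\sigma_{c^r_r,L}&=\theta\cdot\sigma_{c_r^{r-1},L},\\
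(\mathrm{id}\times\iota)^*\sigma_{c^r_r,L}&=s\cdot\sigma_{c^r_r,L\otimes K_X}.
\end{aligned}
\end{equation}
On the right we use the isomorphisms (\ref{box}) induced by the one for $(c^r_r,L)$. These identities say that the two squares commute. The upper row is dual to the sequence in Proposition \ref{upper}. Under \cond, multiplication by $\theta$ is injective, and its image consists of the sections vanishing on $\dz$. By Proposition \ref{lower} these form the kernel of $\iota^*$.
\end{proof}

\begin{rem}
The diagram of \cite[Proposition 4.1]{Y3} has spaces of sections over $\ts_r$ and $\dz$ in two of its corners, and is recovered as follows. By the proof of Proposition \ref{upper}, $\delta^*$ is injective on sections over $\ts_r$. So (\ref{mult}) shows that $\sigma_{c^r_r,L}$ vanishes on $\ts_r\times\dz$, which yields the maps $\alpha_{\ts_r}$ and $\beta_D$ of \cite{Y3}. The identities (\ref{mult}) become $\alpha_{\ts_r}\circ(\delta^*)^{\vee}=SD_{c_r^{r-1},L}$ and $\iota^*\circ\beta_D=SD_{r,L\otimes K_X}$. Thus $\iota^*$ serves as the injection $j_r$ of \cite[Proposition 4.2]{Y3}. The auxiliary fact that $\delta^*$ is also surjective on sections over $\ts_r$ \cite[Remark 3.2]{Y3} is neither needed nor proved here.
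\end{rem}

\section{Application to $\p^2$ and $\Sigma_e$.}\label{secA}
From now on $R$ belongs to the class $u_L$. A pure 1-dimensional sheaf has a locally free resolution of length one, so its $\sext^2$ into any sheaf vanishes. For a sheaf $\mf$ of $R$ put $\mn:=\sext^1(\mf,\mf)$. The local-to-global spectral sequence shows that $\Ext^1(\mf,\mf)\ra H^0(\mn)$ is onto, and that for every divisor $B$
\begin{equation}\label{h1}
H^1(\mn(-B))\cong\Ext^2(\mf,\mf(-B))\cong\Hom(\mf,\mf(K_X+B))^{\vee}.
\end{equation}
Call $B$ \emph{admissible} for $\mf$ if $-K_X-B$ has positive degree on each component of the support of $\mf$. In that case (\ref{h1}) vanishes. Indeed, the image of a nonzero map would have $\chi\geq0$ as a quotient of $\mf$, and $\chi<0$ as a subsheaf of $\mf(K_X+B)$.

\begin{lemma}\label{restr}
Let $Y\subset R$ be a subvariety, $y\in Y$, and $B$ a curve admissible for $\mf=\mf_y$. Let $\mn|_B\ra\mn'$ be a surjection with kernel of finite length. If the induced map $\Phi:\Ext^1(\mf,\mf)\ra H^0(\mn')$ kills $\kappa(T_yY)$, then $\cdim Y\geq\chi(\mn')$.
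\end{lemma}
\begin{proof}
Let $\mn''$ be the kernel of $\mn\ra\mn'$. The map $\mn(-B)\ra\mn''$ has cokernel of finite length, and $H^1$ is right exact on sheaves of dimension $\leq1$. So $H^1(\mn'')=0$. Hence $\rk\Phi=h^0(\mn')$ and $\ext^2(\mf,\mf)=h^1(\mn)=h^1(\mn')$. Now use (\ref{tangent}).
\end{proof}

\begin{prop}\label{nonint}
Let $X$ be $\p^2$ or $\Sigma_e$, and let $L$ be ample with $L\otimes K_X$ effective. Then the sheaves with non-integral support form a subset of $R$ of dimension $\leq\rho-2$.
\end{prop}
\begin{proof}
On $\p^2$ we have $\deg L\geq3$, and we put $A=2H$. On $\Sigma_e$ we have $-K_X=2G+(e+2)F$, so
\[L.F\geq2,\qquad L.G\geq1,\qquad L.G+e\geq2,\]
and we put $A=G+(e+1)F$. In both cases $A$ is very ample. Call a curve of $A$-degree one an \emph{$A$-line}. There are none on $\p^2$, and on $\Sigma_e$ they are the members of $|G|$ and $|F|$. Note that a class $\alpha G+\beta F$ with $\alpha,\beta>0$ is positive on every integral curve, except possibly on $G$ when $e>0$.

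\medskip
\emph{Step 1: supports containing an $A$-line.}
Fix an $A$-line $B\cong\p^1$ and a subvariety $Y$ all of whose supports contain $B$. If $e>0$ and $B$ is a fiber, we may assume that none of them contains $G$, since those are covered by the case $B=G$. Then $B$ is admissible, because $-K_X-G$ is ample and $-K_X-F=2G+(e+1)F$. After shrinking $Y$, the restriction of the universal sheaf to $B\times Y$ is flat over $Y$.

Take $y\in Y$ and a locally free resolution $0\ra\cp_1\xrightarrow{\phi}\cp_0\ra\mf_y\ra0$. Let $\mk$ and $\mq$ be the kernel and cokernel of $\phi|_B$. They have the same rank $k\geq1$, and $\deg\mq-\deg\mk=L.B$. The sheaf $\mn$ is the quotient of $\shom(\cp_1,\cp_0)$ by the maps $\phi a_1+a_0\phi$, where $a_j$ is a local endomorphism of $\cp_j$. So restriction gives a map
\[\mn|_B\ra\mn':=\shom(\mk,\mq).\]
It is onto because $\mk$ is a subbundle of $\cp_1|_B$. It is bijective at the generic point of $B$ by linear algebra.

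Locally on $X$, a first order deformation of $\mf_y$ along $Y$ is the cokernel of a map $\phi+\epsilon\psi$, where $\psi$ represents its class in $\mn$. Its restriction to $B$ is flat over $\bc[\epsilon]$. So each local section $w$ of $\mk$ lifts to a section $w+\epsilon w'$ of the kernel of $(\phi+\epsilon\psi)|_B$. Then $\psi w=-\phi w'$, that is, $\psi$ maps to zero in $\mn'$. Lemma \ref{restr} gives
\[\cdim Y\geq\chi(\mk^{\vee}\otimes\mq)=k^2+k\,L.B\geq1+L.B.\]
If $B=G$ and $e>0$, this is at least $2$. Every other $A$-line moves in a pencil and has $1+L.B\geq3$. So the union over all $B$ has dimension $\leq\rho-2$.

\medskip
\emph{Step 2: the other non-integral supports.}
Let $Y$ be a subvariety whose supports are non-integral and contain no $A$-line. Each of its sheaves has a proper quotient which is pure of dimension one, for instance a rank one torsion-free quotient of its restriction to a component of the support. Take $y$ and $0\ra\mf_1\ra\mf\ra\mf_2\ra0$ from Lemma \ref{sub}, with both $\mf_j$ nonzero and pure. By the vanishing of $\sext^2$, the map
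\[\mn\ra\sext^1(\mf_1,\mf_2)\cong\sext^1(\mf_1,\mo_X)\otimes\mf_2\]
is onto.

The target has a quotient $\mn'$ of length $2$. This is clear if the supports of $\mf_1$ and $\mf_2$ share a component. Otherwise the target has length $-\chi(\mf_1,\mf_2)=L_1.L_2$, where $L_j=c_1(\mf_j)$. On $\p^2$ this is at least $2$, as $\deg L\geq3$. On $\Sigma_e$ we have $a_j:=L_j.F\geq1$ and $n_j:=L_j.G\geq0$, so
\[L_1.L_2=ea_1a_2+a_1n_2+a_2n_1\geq e+L.G\geq2.\]

The sheaf $\mn'$ is an $\mo_T$-module for some subscheme $T\subset X$ of length $2$. The members of $|A|$ through $T$ have their base locus on the line spanned by $T$, so any curve in that base locus is an $A$-line. Hence a general such member $B$ contains no component of the support of $\mf$, and $\mn|_B$ has finite length. The curve $B$ is admissible, since $-K_X-A$ is $H$ or $G+F$. Lemma \ref{restr} gives $\cdim Y\geq\chi(\mn')=2$.
\end{proof}

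\begin{coro}\label{final}
Let $X$ be $\p^2$ or $\Sigma_e$, and let $L\not\cong\mo_X$ be effective. If $L$ is ample or $H^0(L\otimes K_X)=0$, then \cond\ holds. For $r\geq2$, the map $SD_{r,L}$ is then injective, surjective or bijective whenever both $SD_{c_r^{r-1},L}$ and $SD_{r,L\otimes K_X}$ are.
\end{coro}
\begin{proof}
The second assertion follows from the first by Theorem \ref{main} and the snake lemma. For the first we may assume $\dz\neq\emptyset$. A nonzero section of a sheaf $\mf\in\dz$ generates a subsheaf $\mo_B$, where $B$ is a curve contained in the support. Semistability gives $\chi(\mo_B)\leq0$, so $h^0(K_X+B)=h^1(\mo_B)>0$. Hence $L\otimes K_X$ is effective, and by hypothesis $L$ is ample.

If $\mf$ has integral support, the divisor $0$ is admissible for it because $K_X.L<0$. So $\Ext^2(\mf,\mf)=0$, and $R$ is smooth of dimension $\rho$ there. By Proposition \ref{nonint}, $R$ has dimension $\rho$ at every point. It is therefore a local complete intersection, and in particular Cohen--Macaulay.

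Let $Z\subset R$ be the zero scheme of $\theta$. Each component of $Z$ has dimension $\geq\rho-1$, so by Proposition \ref{nonint} its general sheaf $\mf$ has integral support $B$. A nonzero section $\mo_B\ra\mf$ has cokernel of finite length. So the induced map on $H^1$, which is the composite
\[H^1(\mo_B)\ra\Ext^1(\mf,\mf)\ra H^1(\mf),\]
is onto. The second arrow is cup product with the section. Hence $\rk\mu\geq h^1(\mf)=h^0(\mf)$ in Lemma \ref{det}, applied with $P=\mo_X$ and $i=0$. So $h^0(\mf)=1$, and $Z$ is smooth of dimension $\rho-1$ at $\mf$.

As $R$ is Cohen--Macaulay, it follows that $\theta$ is not a zero divisor and that $Z$ is reduced. The structure sheaves of $\ml$ and $\dz$ are the sheaves of $GL_N$-invariants of $\mo_R$ and $\mo_Z$, and $Z\ra\dz$ is surjective. This proves \cond.
\end{proof}

\begin{rem}
On an arbitrary $X$, \cond\ already follows from the first of the four items of condition \textbf{CB} in \cite[\S3.2]{Y2}. That item asks that the sheaves with integral support $B$, $h^1(\mf)=1$ and $h^1(\mf(-K_X))=0$ be dense in the divisor $\dz$, and density is used there in the schematic sense. Such a sheaf embeds in $\omega_B$, so
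\[\Ext^2(\mf,\mf)^{\vee}\subset\Hom(\mf,\omega_B\otimes K_X)=H^1(\mf(-K_X))^{\vee}=0.\]
By the proof above $\dz$ is reduced along this schematically dense open subset, and so it is reduced.
\end{rem}

\begin{thebibliography}{99}
\bibitem{Abe} T. Abe, \emph{Deformation of rank 2 quasi-bundles and some strange dualities for rational surfaces}, Duke Math. J. 155 (2010), 577--620.
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.
\bibitem{Bel} P. Belkale, \emph{The strange duality conjecture for generic curves}, J. Amer. Math. Soc. 21 (2008), 235--258.
\bibitem{Da} G. Danila, \emph{R\'esultats sur la conjecture de dualit\'e \'etrange sur le plan projectif}, Bull. Soc. Math. France 130 (2002), 1--33.
\bibitem{DLP} J.-M. Dr\'ezet, J. Le Potier, \emph{Fibr\'es stables et fibr\'es exceptionnels sur $\p_2$}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985), 193--243.
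\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem{KM} F. Knudsen, D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.
\bibitem{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.
\bibitem{MO} A. Marian, D. Oprea, \emph{The level-rank duality for non-abelian theta functions}, Invent. Math. 168 (2007), 225--247.
\bibitem{Wal} C. Walter, \emph{Irreducibility of moduli spaces of semi-stable sheaves on birationally ruled surfaces}, in: Algebraic geometry (Catania 1993/Barcelona 1994), Dekker, 1998, 201--211.
\bibitem{Y1} Y. Yuan, \emph{Motivic measures of moduli spaces of 1-dimensional sheaves on rational surfaces}, arXiv:1509.00143.
\bibitem{Y2} Y. Yuan, \emph{Strange duality on rational surfaces}, J. Differential Geom. 114 (2020), 305--336; arXiv:1604.05509.
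\bibitem{Y3} Y. Yuan, \emph{Strange duality on rational surfaces II: higher rank cases}, arXiv:1703.06665.
\bibitem{Y4} Y. Yuan, \emph{Strange duality on $\p^2$ via quiver representations}, arXiv:1807.09172.
\bibitem{Y5} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.
\end{thebibliography}
\end{document}
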